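\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.2cm,right=2.2cm,top=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mass}{\mathfrak{m}}
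\newcommand{\Ef}{E_{\mathrm{free}}}
\newcommand{\Ek}{E_{\mathrm{kin}}}
\newcommand{\dM}{\widetilde{\mathcal{M}}}
\newcommand{\dN}{\widetilde{\mathcal{N}}}

\begin{document}

\title[Eventual smoothness for the Lowengrub--Truskinovsky model]
{Eventual smoothness and convergence to equilibrium for the
quasi-incompressible Navier--Stokes--Cahn--Hilliard model of
Lowengrub and Truskinovsky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the diffuse interface model of Lowengrub and Truskinovsky for
two viscous fluids of different densities, in which the velocity is mass
averaged and the pressure enters the chemical potential. The problem is posed
in a bounded domain in two or three dimensions with no-slip walls. The free
energy consists of the unregularized square-gradient term and a singular
potential such as that of Flory and Huggins. We prove that every finite energy
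weak solution becomes smooth and strictly separated from the pure phases after
a finite time, and converges in every $C^k$ norm to a single equilibrium. There
is no restriction on the size of the data, the density ratio or the viscosity
ratio. The main step is an $\eps$-regularity theorem in the energy norm, which
is supercritical in three dimensions. It follows by iterating a relative energy
estimate and a small gain of regularity for the difference between a weak and a
strong solution. We also show that local minimizers of the free energy are
stable within the class of weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the diffuse interface description of a binary mixture of
incompressible viscous fluids in terms of its barycentric velocity, due to
Lowengrub and Truskinovsky \cite{LT}. We write the equations as
\begin{equation}\label{LT}
\begin{cases}
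\partial_t\rho(\phi)+\dv(\rho(\phi)u)=0,\\
\rho(\phi)(\partial_tu+u\cdot\nabla u)-\dv S(\phi,Du)+\nabla g
   =-\rho(\phi)\nabla\mu,\\
\dv u=\dv(m(\phi)\nabla g),\\
\rho'(\phi)\mu=-\Delta\phi+\Psi'(\phi),
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, where $\Omega\subset\R^d$, $d=2,3$, is a bounded
connected domain with smooth boundary. We impose
\begin{equation}\label{BC}
u=0,\quad \partial_n\phi=\partial_ng=0\quad\text{on }\partial\Omega\times(0,\infty),
\qquad (u,\phi)|_{t=0}=(u_0,\phi_0).
\end{equation}
The unknowns are the velocity $u$, an order parameter $\phi$ with values in
$[-1,1]$, and a potential $g$ which drives the diffusion and contains the
pressure. The viscous stress is
$S(\phi,Du)=2\nu(\phi)Du+\lambda(\phi)(\dv u)I$, where $Du$ is the symmetric
part of $\nabla u$. Our standing assumptions are the following.
\begin{itemize}
\item[(A1)] $\rho$ is real analytic on $[-1,1]$, with $\rho>0$ and $\rho'>0$.
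\item[(A2)] $\nu,\lambda,m\in C^\infty([-1,1])$, with $\nu>0$, $m>0$ and
$2\nu+d\lambda\ge0$.
\item[(A3)] $\Psi\in C([-1,1])$ is real analytic in $(-1,1)$,
$\Psi''\ge-\theta_0$ for some $\theta_0\ge0$, and $\Psi'(s)\to\pm\infty$ as
$s\to\pm1$.
\end{itemize}
The energy is
\[
E(u,\phi)=\Ek(u,\phi)+\Ef(\phi)
=\int_\Omega\frac12\rho(\phi)|u|^2\dd x
+\int_\Omega\frac12|\nabla\phi|^2+\Psi(\phi)\dd x,
\]
and along smooth solutions
\begin{equation}\label{balance}
\frac{\mathrm d}{\mathrm dt}E(u,\phi)
+\int_\Omega S(\phi,Du):\nabla u+m(\phi)|\nabla g|^2\dd x=0 .
\end{equation}

System \eqref{LT} contains both standard versions of the model. In \cite{LT}
the mass fraction $c\in[0,1]$ determines the density through
$1/\rho=\beta c+\beta_0$, $\beta\neq0$. The free energy is
$\int_\Omega\rho\,(f(c)+\frac12|\nabla c|^2)\dd x$, and the continuity equation
is coupled with
\begin{gather*}
\rho(\partial_tu+u\cdot\nabla u)-\dv S+\nabla p=-\dv(\rho\nabla c\otimes\nabla c),\\
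\rho(\partial_tc+u\cdot\nabla c)=\dv(m_0\nabla\mu_c),\qquad
\mu_c=f'(c)-\rho^{-1}\dv(\rho\nabla c)+\beta p .
\end{gather*}
Put $g=\mu_c/\beta$ and $m=\beta^2m_0$. The equation for $c$ becomes
$\eqref{LT}_3$. The variational derivative of the free energy with respect to
$\rho$ is $\mu=f(c)+\frac12|\nabla c|^2+(p-g)/\rho$, and differentiation gives
$\nabla p+\dv(\rho\nabla c\otimes\nabla c)=\nabla g+\rho\nabla\mu$. If
$\phi\in[-1,1]$ is an affine function of $\rho^{-1/2}$, then
$\rho|\nabla c|^2$ is a constant multiple of $|\nabla\phi|^2$. After a change of
the time unit we obtain \eqref{LT}, with $\Psi$ a multiple of $\rho f(c)$.
Condition (A3) holds for the Flory--Huggins potential
\[
f(c)=a_1\big(c\log c+(1-c)\log(1-c)\big)+a_2\,c(1-c),\qquad a_1>0,\quad a_2\in\R,
\]
because $f''$ dominates $|f'|$ at the endpoints. The version based on the
volume fraction \cite{SR,tE,FFLW} is \eqref{LT} with $\rho$ affine.

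For the model with volume averaged, solenoidal velocity \cite{AGG12}, Abels,
Garcke and Giorgini \cite{AGG} proved that weak solutions eventually separate
from the pure phases, become strong and converge to an equilibrium. See
\cite{GP,GLW} for later developments. They also pointed out that no results on
strong solutions for large times, on regularity of weak solutions or on
asymptotic behavior were known for the Lowengrub--Truskinovsky model. The
literature on \eqref{LT} has concentrated on existence. Local strong solutions
were obtained in \cite{A12,FFHL1}. Global weak solutions were constructed by
Abels \cite{A09} and by Fei, Fei, Han and Liu \cite{FFHL2} for regular
potentials and regularized gradient energies. Fei, Fei, Liu and Wu \cite{FFLW}
removed the regularization on the torus, for affine $\rho$, viscosity
proportional to $\rho$, and potentials with a strong power singularity. We are
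not aware of any result on the smoothness or the long time behavior of weak
solutions. Our purpose is to answer these two questions for large data.

We first fix the notion of solution. The notation is collected at the end of
this section. For $|\phi|\le1$ and $u\in L^2$, let $g_\phi[u]\in H^1/\R$ solve
$(m(\phi)\nabla g_\phi[u],\nabla q)=(u,\nabla q)$ for all $q\in H^1$. With
$z=(u,\phi)$, set
\begin{align*}
a_\phi(u,w)&=(S(\phi,Du),\nabla w)+(\nabla g_\phi[u],w),\\
\cN(z;\psi)&=(u\cdot\nabla u,\psi)+a_\phi\Big(u,\frac{\psi}{\rho(\phi)}\Big),\\
\cM(\phi;\chi)&=\int_\Omega\nabla\phi\cdot\nabla\frac{\chi}{\rho'(\phi)}
 +\Psi'(\phi)\frac{\chi}{\rho'(\phi)}\dd x .
\end{align*}
Thus $a_\phi(u,u)$ is the dissipation in \eqref{balance}, and $\cM(\phi;\chi)$
is the weak form of $(\mu,\chi)$. For a compact interval $J$ let
\[
\cX(J)=L^\infty(\Omega\times J)\cap L^\infty(J;H^1)\cap H^1(J;L^{3/2}).
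\]
A function $\chi$ satisfies the \emph{sign condition} for $\phi$ if
$\phi\chi\ge0$ a.e.\ on $\{|\phi|>1-\delta\}$ for some $\delta>0$. A vector
field $\psi\in L^\infty(J;W^{1,4}_0)\cap H^1(J;L^2)$ is \emph{admissible} for
$\phi$ if $\dv\psi$ belongs to $\cX(J)$ and satisfies the sign condition.

\begin{definition}\label{def}
Let $u_0\in L^2$ and $\phi_0\in H^1$, with $|\phi_0|\le1$ and
$\phi_0\not\equiv\pm1$. A pair $z=(u,\phi)$ with $z(0)=(u_0,\phi_0)$ is a
\emph{weak solution} if the following holds. For every $T>0$,
\[
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),\quad \phi\in\cX([0,T]),\quad
|\phi|<1\text{ a.e.},\quad \Psi'(\phi)\in L^1(\Omega\times(0,T)),
\]
and $\eqref{LT}_1$ holds almost everywhere. Moreover, there is a set
$\cT\subset[0,\infty)$ of full measure, containing $0$, such that
\begin{gather}
E(z(t))+\int_s^ta_\phi(u,u)\dd\tau\le E(z(s)),\label{EI}\\
\int_s^t\cM(\phi;\dv\psi)\dd\tau\le\big[(u,\psi)\big]_s^t
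+\int_s^t\cN(z;\psi)-(u,\partial_t\psi)\dd\tau\label{MI}
\end{gather}
for all $s<t$ in $\cT$ and all $\psi$ admissible for $\phi$ on $[s,t]$.
\end{definition}

\begin{remark}
As in \cite{A09}, \eqref{MI} is the momentum balance divided by $\rho$. It is an
identity whenever $\dv\psi$ vanishes where $\phi$ is close to $\pm1$, and in
particular for solenoidal $\psi$. The inequality only leaves room for a contact
pressure concentrated at the pure phases. Solutions for which \eqref{MI} is
always an identity are covered by our results a fortiori.
\end{remark}

Since the existence results quoted above do not apply in our setting, we first
check that the class is not empty.

\begin{theorem}[Existence]\label{EXIST}
For all data as in Definition \ref{def} there exists a weak solution.
\end{theorem}

An \emph{equilibrium} is a function $\phi_*\in C^\infty(\overline\Omega)$ with
$\max|\phi_*|<1$ such that
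\begin{equation}\label{stat}
-\Delta\phi_*+\Psi'(\phi_*)=\mu_*\rho'(\phi_*)\ \text{ in }\Omega,\qquad
\partial_n\phi_*=0\ \text{ on }\partial\Omega,
\end{equation}
for some $\mu_*\in\R$. The \emph{mass} of $\phi$ is
$\int_\Omega\rho(\phi)\dd x$, and it is conserved by weak solutions. We call a
weak solution \emph{classical} on an interval $J$ if it coincides on
$\cT\cap J$ with a solution of \eqref{LT} and the boundary conditions that
belongs to $C^\infty(\overline\Omega\times J)$ and satisfies $|\phi|<1$
everywhere. We then identify the two. Here is the main result.

\begin{theorem}[Eventual smoothness and asymptotic behavior]\label{MAIN}
Assume {\rm(A1)--(A3)} and let $(u,\phi)$ be any weak solution.
\begin{itemize}
\item[(i)] Eventual smoothness: there is $T_R>0$ such that $(u,\phi)$ is
classical on $[T_R,\infty)$. The number of intervals $[n,n+1]$,
$n\in\mathbb N_0$, on which it is not classical is bounded in terms of the mass
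and an upper bound for $E(u_0,\phi_0)$.
\item[(ii)] Strict separation: there is $\delta>0$ such that
$|\phi|\le1-\delta$ on $\overline\Omega\times[T_R,\infty)$.
\item[(iii)] Convergence: there are an equilibrium $\phi_\infty$ with the mass
of $\phi_0$ and a number $\theta>0$ such that
\[
\|u(t)\|_{C^k(\overline\Omega)}+\|\phi(t)-\phi_\infty\|_{C^k(\overline\Omega)}
\le C_k\,t^{-\theta}\qquad\text{for all }t\ge T_R,\ k\in\mathbb N .
\]
\end{itemize}
\end{theorem}

The same method gives global strong solutions near local minimizers, which need
not be constant, isolated or nondegenerate. Related stability results for
strong solutions were proved in \cite{GLW} for the solenoidal model and in
\cite{GKT} for Korteweg fluids.

\begin{theorem}[Stability of local minimizers]\label{STAB}
Let $\phi_*$ be an equilibrium which minimizes $\Ef$ among the functions of the
same mass in an $H^1$-neighborhood. For every $\eps>0$ there is $\eta>0$ with
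the following property. Each weak solution with the mass of $\phi_*$ and
$\|u_0\|_{2}+\|\phi_0-\phi_*\|_{H^1}\le\eta$ is classical on $[2,\infty)$ and
satisfies
\[
\|u(t)\|_{2}+\|\phi(t)-\phi_*\|_{H^1}\le\eps\qquad\text{for all }t\in\cT .
\]
If in addition $u_0=0$ and $\partial_n\phi_0=0$ on $\partial\Omega$ and
$\|u_0\|_{H^2}+\|\phi_0-\phi_*\|_{H^3}\le\eta$, then the weak solution is
unique and is classical on $(0,\infty)$.
\end{theorem}

For large data we do not claim uniqueness or smoothness at all times, and
degenerate mobilities are not treated.

The argument of \cite{AGG} starts from parabolic smoothing for the convective
Cahn--Hilliard equation. This is not available here, since the dissipation
controls $\nabla g$ but not $\nabla\mu$. We do not know a priori a single time
at which $\phi$ is continuous or separated from $\pm1$, so no strong solution
can be started from the weak one. Instead we approach the weak solution by a
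sequence of strong solutions. Suppose that one of them lies at distance $\eps$
from it in the energy norm. We show that, after a short time, most of the
difference lies in frequencies below $\eps^{-1/4}$. Adding this part to the
strong solution halves the distance, and changes the strong solution by only
$O(\eps^{1/2})$ in a strong norm. The corrections and the waiting times are
both summable. Hence the weak solution is itself strong after a finite time.

Several ingredients come from earlier work. The Korteweg form of the equations
and the damping of the density by capillarity were exploited in
\cite{A12,FFHL2,FFLW}. Relative energies for Korteweg fluids are developed in
\cite{GLT}, and a Bogovski\u{\i} multiplier is combined with the relative energy
in \cite{FLN} to handle a singular pressure. The selection of times of small
dissipation is used in \cite{GP}. The perturbed energy of Section
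\ref{sec:conv} goes back to Haraux and Jendoubi \cite{HJ}.

Section \ref{sec:comp} contains a compactness result and the proof of Theorem
\ref{EXIST}. Strong solutions near an equilibrium are constructed in Section
\ref{sec:strong} and compared with weak solutions in Section \ref{sec:rel}. The
$\eps$-regularity theorem is proved in Section \ref{sec:eps}. Sections
\ref{sec:large} and \ref{sec:conv} complete the proofs of Theorems \ref{MAIN}
and \ref{STAB}.

\medskip
\textbf{Notation.} Function spaces are taken over $\Omega$, and we use the same
symbols for scalar and vector valued functions. We write $\|\cdot\|_p$ for the
$L^p$ norm and $(f,g)=\int_\Omega f\cdot g\dd x$. The space $H^k_N$ consists of
the $H^k$ functions with zero normal derivative, and $\Delta_D$, $\Delta_N$ are
the Dirichlet and Neumann Laplacians. We set
\[
X_0=L^2\times H^1,\qquad X_1=(H^2\cap H^1_0)\times H^3_N,
\]
with the sum norms, and $\cA_\phi u=-\dv S(\phi,Du)+\nabla g_\phi[u]$. Let
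$\nu_*=\min\nu$. By (A2), integration by parts and
$W^{1,4}\hookrightarrow L^\infty$, for $u\in H^1_0$ we have
\begin{equation}\label{aN}
a_\phi(u,u)\ge\nu_*\|\nabla u\|_2^2,\qquad
|\cN(z;\psi)|\le C(1+\|z\|_{X_0})\|\nabla u\|_2\|\psi\|_{W^{1,4}} .
\end{equation}
The Bogovski\u{\i} operator $\cB$ is linear and acts on functions of zero mean.
It satisfies $\dv\cB\chi=\chi$ and
\begin{equation}\label{Bog}
\|\cB\chi\|_{W^{1,p}_0}\le C_p\|\chi\|_p\quad(1<p<\infty),\qquad
\|\cB\chi\|_2\le C\|\chi\|_{(H^1)'}\le C\|\chi\|_{6/5};
\end{equation}
see \cite[Theorem 10.11]{FN}. All constants may depend on $\Omega$ and on the
functions in (A1)--(A3).

\section{Compactness and existence of weak solutions}\label{sec:comp}

To build test fields we must correct the mean of a function without changing it
near the pure phases. The next lemma makes this possible.

\begin{lemma}\label{mix}
Let $R>0$ and $\rho(-1)|\Omega|<\mass<\rho(1)|\Omega|$. There is
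$\delta_0\in(0,\frac14)$ such that $|\{|\phi|\le1-2\delta_0\}|\ge\delta_0$
whenever $|\phi|\le1$, $\|\nabla\phi\|_2\le R$ and
$|\int_\Omega\rho(\phi)\dd x-\mass|\le\delta_0$.
\end{lemma}

\begin{proof}
Otherwise Rellich's theorem yields $\phi\in H^1$ of mass $\mass$ with
$|\phi|=1$ a.e. Such a function is constant, which contradicts the choice of
$\mass$.
\end{proof}

Given $0<\delta\le\delta_0$, fix a smooth $b\colon[-1,1]\to[0,1]$ with $b(s)=1$
for $|s|\le1-2\delta$ and $b(s)=0$ for $|s|\ge1-\delta$. For $\phi$ as in the
lemma put
\[
\cP_\phi\chi=\chi-c[\chi]\,b(\phi),\qquad
c[\chi]=\frac{\int_\Omega\chi\dd x}{\int_\Omega b(\phi)\dd x}.
\]
Then $\cP_\phi\chi$ has zero mean, $\cP_\phi$ is bounded on every $L^p$, and
$|\cM(\phi;b(\phi))|\le C(R,\delta)$. For $\phi,\chi\in\cX(J)$ we have
\begin{equation}\label{dtP}
\partial_t\cP_\phi\chi=\cP_\phi\big(\partial_t\chi-c[\chi]\,\partial_tb(\phi)\big).
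\end{equation}
The space $\cX(J)$ is stable under products and under composition with smooth
functions. Hence $\cB\cP_\phi\chi$ is admissible whenever $\chi\in\cX(J)$
satisfies the sign condition.

\begin{proposition}\label{comp}
Let $z_n=(u_n,\phi_n)$, where $u_n$ is bounded in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$ and $\phi_n$ is bounded in $\cX([0,T])$.
Assume that $|\phi_n|<1$ a.e., that $\Psi'(\phi_n)$ is integrable, and that the
mass of $\phi_n(t)$ tends, uniformly in $t$, to a number $\mass$ as in Lemma
\ref{mix}. Assume also that, for $s<t$ in a set $\cT_n$ of full measure, $z_n$
satisfies \eqref{MI} with an additional term $\int_s^t(f_n,\psi)\dd\tau$ on the
right, where $f_n\to0$ in $L^2(0,T;L^1)$.

Then, along a subsequence, $z_n\to z=(u,\phi)$ in $L^2(0,T;X_0)$ and
$z_n(t)\to z(t)$ in $X_0$ for a.e.\ $t$. Moreover $|\phi|<1$ a.e.,
$\Psi'(\phi)$ is integrable, and $z$ satisfies \eqref{MI} for all $s<t$ in
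$\bigcap_n\cT_n$ at which $z_n\to z$ in $X_0$.
\end{proposition}

\begin{proof}
We may assume that $u_n\rightharpoonup u$ in $L^2(0,T;H^1_0)$. By the
Aubin--Lions lemma we may also assume that $\phi_n\to\phi\in\cX([0,T])$ in
$C([0,T];L^4)$ and almost everywhere. Write $\cP_n=\cP_{\phi_n}$. If
$\vartheta\in\cX([0,T])$ satisfies the sign condition for $\phi_n$, we test with
$\psi=\cB\cP_n(\rho'(\phi_n)\vartheta)$ and let $s\to0$, $t\to T$. By
\eqref{aN} and \eqref{Bog},
\begin{equation}\label{basic}
\int_0^T\!\!\int_\Omega\nabla\phi_n\cdot\nabla\vartheta+\Psi'(\phi_n)\vartheta\dd x\dd t
\le C\|\vartheta\|_{L^\infty(0,T;L^4)}-\int_0^T(u_n,\partial_t\psi)\dd t .
\end{equation}
By \eqref{dtP}, $\partial_t\psi$ is bounded in $L^2(0,T;L^2)$ if $\vartheta$ is
bounded in $\cX([0,T])$.

\emph{Step 1: the potential.} Take $\vartheta=\phi_n$. Since
$s\Psi'(s)\ge\frac12|\Psi'(s)|-C$, the functions $\Psi'(\phi_n)$ are bounded in
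$L^1(\Omega\times(0,T))$. By Fatou's lemma, $|\phi|<1$ a.e.\ and $\Psi'(\phi)$
is integrable.

\emph{Step 2: the velocity.} Let $w\in C_c^\infty(\Omega)$ be a vector field
and $L=2\|\dv w\|_\infty$. The fields $\psi_n^\pm=\pm w+L\cB\cP_n\phi_n$ are
admissible. By Step 1, the uniformly bounded functions
$y_n^\pm=(u_n,\psi_n^\pm)$ satisfy
$y_n^\pm(t)-y_n^\pm(s)\ge-\int_s^tk_n\dd\tau$ on $\cT_n$, with $k_n$ bounded in
$L^1(0,T)$. They are therefore bounded in $BV(0,T)$, and so is
$(u_n,w)=\frac12(y_n^+-y_n^-)$. Thus $(u_n,w)\to(u,w)$ in $L^2(0,T)$. Together
with the bound in $L^2(0,T;H^1_0)$, this gives $u_n\to u$ in $L^2(0,T;L^2)$.

\emph{Step 3: the gradient.} The function
$\vartheta_n=\phi_n-(1-\frac1n)\phi$ satisfies the sign condition for $\phi_n$
and tends to zero in $L^\infty(0,T;L^4)$. The corresponding fields
$\partial_t\psi_n$ tend weakly to zero in $L^2(0,T;L^2)$. By Step 2, the
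right-hand side of \eqref{basic} tends to zero. On the other hand,
\[
\Psi'(\phi_n)\vartheta_n\ge\Psi(\phi_n)-\Psi\big((1-\tfrac1n)\phi\big)
-\tfrac{\theta_0}2\vartheta_n^2,
\]
and this lower bound tends to zero in $L^1$. Hence
$\limsup_n\int_0^T(\nabla\phi_n,\nabla\phi_n-\nabla\phi)\dd t\le0$, so
$\phi_n\to\phi$ in $L^2(0,T;H^1)$.

\emph{Step 4: the inequality.} Let $\psi$ be admissible for $\phi$ on $[s,t]$
and put $\chi=\dv\psi$. Choose $\gamma\in(0,\delta)$ such that $\phi\chi\ge0$ on
$\{|\phi|>1-\gamma\}$. Let $h$ be smooth, odd and nondecreasing, with $h=0$ on
$[0,\gamma/2]$ and $h=\|\chi\|_{L^\infty}$ on $[3\gamma/4,\infty)$. Set
\[
\psi_n=\psi+\cB\cP_nh(\phi_n-\phi),\qquad\chi_n=\dv\psi_n .
\]
Where $\phi_n>1-\gamma/4$ we have $h(\phi_n-\phi)\ge0$, and either
$\phi>1-\gamma$ or $h(\phi_n-\phi)=\|\chi\|_{L^\infty}$. In both cases
$\chi_n\ge0$. The symmetric statement holds near $-1$. Thus $\psi_n$ is
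admissible for $\phi_n$, and $\Psi'(\phi_n)\chi_n/\rho'(\phi_n)\ge-C$, so
Fatou's lemma applies to this term.

By Step 3, $\chi_n\to\chi$ and $\psi_n/\rho(\phi_n)\to\psi/\rho(\phi)$ in
$L^2(s,t;H^1)$, with uniform $L^\infty$ bounds. Moreover $\psi_n\to\psi$
uniformly, while $\partial_t\psi_n\rightharpoonup\partial_t\psi$ and
$\nabla g_{\phi_n}[u_n]\rightharpoonup\nabla g_\phi[u]$ in $L^2(s,t;L^2)$. With
Steps 2 and 3, this shows that all other terms in \eqref{MI} converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EXIST}]
Similarly to \cite{A09,FFHL2}, we add a small dissipative source to the mass
balance. Let $V_k$ be spanned by the first $k$ eigenfields of $\Delta_D$, and
let $0<\eps<1$. We look for $u(t)\in V_k$ and $\phi$ with $\partial_n\phi=0$
such that
\begin{gather}
\partial_t\rho+\dv(\rho u)=-\eps\rho'\xi,\qquad \xi=-\Delta\phi+\Psi'(\phi),\label{app1}\\
\big(\rho\,\partial_tu+\rho u\cdot\nabla u-\tfrac\eps2\rho'\xi u,w\big)+a_\phi(u,w)
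=\big(\xi/\rho',\dv(\rho w)\big)\quad\text{for all }w\in V_k .\label{app2}
\end{gather}
Here $\rho$ and $\rho'$ are evaluated at $\phi$. The initial values are the
$L^2$ projection of $u_0$ and $(1-\eps)e^{\eps\Delta_N}\phi_0$. Equation
\eqref{app1} is the semilinear heat equation
\[
\partial_t\phi-\eps\Delta\phi+u\cdot\nabla\phi+\eps\Psi'(\phi)=-(\rho/\rho')\dv u,
\]
and \eqref{app2} is an ordinary differential equation with a positive definite
mass matrix. A local solution exists by contraction, and it satisfies
\[
\frac{\mathrm d}{\mathrm dt}E(u,\phi)+a_\phi(u,u)+\eps\|\xi\|_2^2=0 .
\]
For fixed $k$ this bounds $\dv u$ in $L^\infty$. By (A3), constants close to
$\pm1$ are then barriers for $\phi$, so the solution is global.

Fix $\eps$ and $T$, and let $k\to\infty$. Testing the definition of $\xi$ with
$-\Delta\phi$ bounds $\phi$ in $L^2(0,T;H^2)$ and $\Psi'(\phi)$ in
$L^2(0,T;L^2)$. By \eqref{app1}, $\partial_t\phi$ is bounded in
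$L^2(0,T;L^{3/2})$, uniformly also in $\eps$. Hence a subsequence of $\phi$
converges in $L^2(0,T;H^1)\cap C([0,T];L^4)$. For fixed $w\in\bigcup_kV_k$, the
derivative of $(\rho u,w)$ is bounded in $L^{4/3}(0,T)$. Thus $\rho u$ converges
weakly in $L^2$, uniformly in time, and consequently $u$ converges strongly in
$L^2(0,T;L^3)$. The limit satisfies \eqref{app1}, the inequality \eqref{EI} on a
set of full measure containing $0$, and
\[
\big[(u,\rho w)\big]_s^t+\int_s^t-(u,\partial_t(\rho w))
+\big(\rho u\cdot\nabla u-\tfrac\eps2\rho'\xi u,w\big)+a_\phi(u,w)\dd\tau
=\int_s^t\big(\xi/\rho',\dv(\rho w)\big)\dd\tau .
\]
By density, the last identity holds for all
$w\in L^4(s,t;W^{1,4}_0)\cap H^1(s,t;L^{3/2})$. Since
$\|\nabla\phi\|_4^2\le C\|\phi\|_\infty\|\phi\|_{H^2}$, we may take
$w=\psi/\rho$ with $\psi$ admissible. This gives \eqref{MI} with the additional
force $f_\eps=-\eps\rho'\xi u/(2\rho)$, whose norm in $L^2(0,T;L^1)$ is
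$O(\sqrt\eps)$. The mass varies by $O(\sqrt\eps)$ on $[0,T]$.

Now let $\eps\to0$, and apply Proposition \ref{comp} with a diagonal argument in
$T$. Equation \eqref{app1} becomes $\eqref{LT}_1$. The dissipation is lower
semicontinuous, so \eqref{EI} and \eqref{MI} pass to the limit between the times
of strong convergence. These times include $t=0$.
\end{proof}

\section{Strong solutions near an equilibrium}\label{sec:strong}

In Sections \ref{sec:strong}--\ref{sec:eps} we fix an equilibrium $\phi_*$, put
$Z_*=(0,\phi_*)$, and allow constants to depend on $\phi_*$. Let
\[
\EE(J)=L^6(J;X_1)\cap W^{1,6}(J;X_0)\hookrightarrow C(\overline J;Y),\qquad
Y=(X_0,X_1)_{5/6,6}\hookrightarrow H^{8/5}\times H^{13/5}.
\]
For $Z=(U,\Phi)$ we write $r=\rho(\Phi)$ and
$M=(-\Delta\Phi+\Psi'(\Phi))/\rho'(\Phi)$. The system becomes
\begin{equation}\label{abstract}
\partial_tZ=F(Z):=-\Big(U\cdot\nabla U+\frac1r\cA_\Phi U+\nabla M,\
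\frac{\dv(rU)}{\rho'(\Phi)}\Big).
\end{equation}
The principal part is that of a Korteweg fluid, for which maximal regularity is
due to Kotschote \cite{K}; see also \cite{A12}. We give a short proof of the
Hilbert space version that we need.

\begin{lemma}\label{analytic}
The operator $F'(Z_*)$, with domain $X_1$, generates an analytic semigroup on
$X_0$.
\end{lemma}

\begin{proof}
In this proof $r=\rho(\phi_*)$, $a=a_{\phi_*}$ and
$Tv=\dv(rv)/\rho'(\phi_*)$. Up to a bounded operator on $X_0$, $-F'(Z_*)$ equals
\[
A(v,\zeta)=\big(r^{-1}\cA_{\phi_*}v+\nabla\pi,\ Tv\big),\qquad
\pi=\frac{\zeta-\Delta\zeta}{\rho'(\phi_*)} .
\]
Equip the complexification of $X_0$ with the Hilbert norm
$\|x\|^2=\|\sqrt r\,v\|_2^2+\|\zeta\|_{H^1}^2$, where $x=(v,\zeta)$. Then
$\operatorname{Re}\langle Ax,x\rangle=a(v,v)\ge0$.

We first solve $x+Ax=f=(f_1,f_2)\in X_0$. The Lax--Milgram lemma on
$V=\{v\in H^1_0:\dv v\in H^1\}$ provides $v\in V$ such that, with
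$\zeta=f_2-Tv$,
\[
(rv,w)+a(v,w)-(\zeta,Tw)_{H^1}=(rf_1,w)\qquad\text{for all }w\in V .
\]
The choice $w=r^{-1}\cB(\rho'(\phi_*)q)$ gives
$|(\zeta,q)_{H^1}|\le C\|f\|\|q\|_2$ for all $q\in H^1$ with
$(\rho'(\phi_*),q)=0$. The same bound holds for constant $q$, hence for all $q$.
Thus $\zeta\in H^2_N$ and $\pi\in L^2$. Since $\dv v\in H^1$, the equation shows
that $-\Delta v+\nabla(r\pi/\nu(\phi_*))\in L^2$. Regularity for the Stokes
system gives $v\in H^2$ and $\pi\in H^1$, so $x\in X_1$. Therefore $-A$
generates a contraction semigroup.

It remains to show that $(1+i\omega)x+Ax=f$ implies $|\omega|\|x\|\le C\|f\|$
for $|\omega|\ge1$. Pair the two components with $v$ and $\zeta$, and add the
first identity to the complex conjugate of the second. The coupling terms
cancel. Taking real and imaginary parts, we get
\begin{equation}\label{res1}
\|v\|_{H^1}^2+|\omega|\,\Big|\|\sqrt r\,v\|_2^2-\|\zeta\|_{H^1}^2\Big|
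\le C\|f\|\|x\| .
\end{equation}
Since $H^1_0=[L^2,H^2_0]_{1/2}$ by \cite[Chapter 1, Theorem 11.6]{LM}, a
spectral truncation of $v$ with respect to the clamped bilaplacian gives
$v_1\in H^2_0$ with $\|v_1\|_2\le\|v\|_2$ and
\[
|\omega|^{1/2}\|v-v_1\|_2+\|v_1\|_{H^1}+|\omega|^{-1/2}\|v_1\|_{H^2}\le C\|v\|_{H^1}.
\]
Pairing the first component with $v_1$ and using
$|(\zeta,Tv_1)_{H^1}|\le C\|x\|\|v_1\|_{H^2}$, we find
\[
|\omega|\|\sqrt r\,v\|_2^2\le|\omega||(rv,v_1)|+|\omega||(rv,v-v_1)|
\le C\big(\|v\|_{H^1}^2+|\omega|^{1/2}\|x\|\|v\|_{H^1}+\|f\|\|x\|\big).
\]
Together with \eqref{res1} and Young's inequality, this gives
$|\omega|\|x\|^2\le C\|f\|\|x\|$.
\end{proof}

\begin{proposition}\label{local}
Let $\delta>0$ satisfy $\max|\phi_*|\le1-4\delta$. For small $\eps_1>0$, each
$W$ in the ball $B=\{W\in Y:\|W-Z_*\|_Y<\eps_1\}$ is the initial value of a
solution $Z=\cS(\cdot)W\in\EE(0,6)$ of \eqref{abstract} with the following
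properties.
\begin{itemize}
\item[(a)] $|\Phi|\le1-3\delta$ and
$\|Z\|_{\EE(0,6)}+\|t\partial_tZ\|_{\EE(0,6)}\le C$.
\item[(b)] $\cS(t)Z_*=Z_*$ and $\|\cS(t)W-\cS(t)W'\|_Y\le C\|W-W'\|_Y$. If
$s\le5$ and $\cS(s)W\in B$, then $\cS(t)\cS(s)W=\cS(t+s)W$ for $t\le6-s$.
\item[(c)] $Z\in C^\infty(\overline\Omega\times(0,6])$, and $W\mapsto Z$ is
continuous from $B$ to $C^k(\overline\Omega\times[1,6])$ for every $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Generators of analytic semigroups on Hilbert spaces have maximal $L^p$
regularity for $1<p<\infty$ \cite{dS}. Thus
$Z\mapsto(\partial_tZ-F'(Z_*)Z,Z(0))$ is an isomorphism from $\EE(0,T)$ onto
$L^6(0,T;X_0)\times Y$. By the embedding of $Y$ we can write
$F(Z)=F_1(Z)Z+F_2(Z)$, where $F_1$ and $F_2$ are smooth maps from a
$Y$-neighborhood of $Z_*$ to $\mathcal L(X_1,X_0)$ and $X_0$. Hence $F$ is
smooth from a neighborhood of $Z_*$ in $\EE(0,T)$ to $L^6(0,T;X_0)$. Near $Z_*$
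the map $F-F'(Z_*)$ has a small Lipschitz constant. Therefore solutions close to
$Z_*$ in $\EE(0,T)$ are determined by their initial values, uniformly for
$1\le T\le6$.

We use Angenent's parameter argument \cite{An}. By the implicit function
theorem, the problem $\partial_tZ=\alpha F(Z)$, $Z(0)=W$ has a locally unique
solution $Z_{\alpha,W}\in\EE(0,6)$, which is smooth in $(\alpha,W)$ near
$(1,Z_*)$. For $\alpha\le1$, uniqueness gives
$Z_{\alpha,W}(t)=Z_{1,W}(\alpha t)$. Differentiating in $\alpha$, we see that
$W\mapsto t^k\partial_t^kZ_{1,W}\in\EE(0,6)$ is smooth for every $k$. This
proves (a) and (b), and shows that $Z\in C^\infty((0,6];X_1)$.

Suppose that $Z\in C^\infty((0,6];H^k\times H^{k+1})$ for some $k\ge2$. The
equations show that
\[
\dv U\in C^\infty((0,6];H^k),\qquad
-\Delta U+\nabla\big(rM/\nu(\Phi)\big)\in C^\infty((0,6];H^{k-1}).
\]
By Stokes regularity, $(U,M)$ is smooth in time with values in
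$H^{k+1}\times H^k$. Then $\Phi$ is smooth in time with values in $H^{k+2}$.
Each step depends continuously on $W$, and (c) follows by induction.
\end{proof}

\section{Relative energy and weak-strong uniqueness}\label{sec:rel}

If a weak solution starts close to $Z_*$ in $X_0$, its energy is bounded and its
mass is close to that of $\phi_*$. We fix $\delta$ so small that Lemma \ref{mix}
applies to such solutions with $\delta_0\ge\delta$, and that
$\max|\phi_*|\le1-4\delta$. We then fix $b$ as in Section \ref{sec:comp} and
take $\eps_1$ small.

\begin{proposition}\label{rel}
Let $W\in B$ and $Z=(U,\Phi)=\cS(\cdot)W$. Every weak solution $z=(u,\phi)$ with
$\|z(0)-W\|_{X_0}\le\eps_1$ satisfies
\begin{equation}\label{R}
\sup_{t\in\cT\cap[0,5]}\|z(t)-Z(t)\|_{X_0}^2+\int_0^5\|\nabla(u-U)\|_2^2\dd t
\le C\|z(0)-W\|_{X_0}^2 .
\end{equation}
In particular, $z=Z$ on $\cT\cap[0,5]$ if $z(0)=W$.
\end{proposition}

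\begin{proof}
We may assume that $Z$ is smooth on $\overline\Omega\times[0,5]$. Indeed, the
constants below are uniform for the shifts $Z(\cdot+s)$, $0<s\le1$, and we can
let $s\to0$ at the end. Write $\rho=\rho(\phi)$ and
\[
v=u-U,\quad\zeta=\phi-\Phi,\quad\sigma=\rho-r,\quad
e=\|z-Z\|_{X_0},\quad D=\|\nabla v\|_2 .
\]

\emph{Step 1: preliminary estimates.} Since $z$ is bounded in $X_0$ and $Z$ is
bounded in $Y$,
\begin{equation}\label{Zb}
e+\|U\|_\infty+\|\nabla U\|_3+\|\nabla g_\Phi[U]\|_3+\|\nabla\Phi\|_\infty
+\|M\|_3+\|\partial_t\Phi\|_3\le C .
\end{equation}
Put
\[
\kappa=1+\|Z\|_{X_1}^2+\|\partial_tZ\|_{X_0}^2+\|\partial_tU\|_{H^1}
+(1+\|\partial_t\Phi\|_{H^1})\|\partial_t\Phi\|_{H^2}.
\]
By interpolation and Proposition \ref{local}(a), the function
\[
\|\partial_tU\|_{H^1}+\|\partial_t\Phi\|_{H^2}
\le Ct^{-1/2}\|\partial_tZ\|_{X_0}^{1/2}\|t\partial_tZ\|_{X_1}^{1/2}
\]
is bounded in $L^{6/5}(0,6)$. Hence $\int_0^5\kappa\dd t\le C$, also after a
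shift. Agmon's inequality and $\partial_tr=-\dv(rU)$ give
\begin{equation}\label{kap}
\|\partial_tr\|_\infty^2+\|\partial_tr\|_{H^2}+\|\partial_t^2r\|_2
+\|\partial_tM\|_2\le C\kappa .
\end{equation}

If $G$ is smooth on $[-1,1]^2$ and vanishes on the diagonal, then
$\|G(\phi,\Phi)\|_{H^1}\le Ce$. Also $|1-b(\phi)|+|b'(\phi)|\le C\zeta^2$,
because the left-hand side vanishes unless $|\zeta|\ge\delta$. From
\[
\partial_t\zeta=-v\cdot\nabla\phi-U\cdot\nabla\zeta
-\tfrac{\rho}{\rho'}(\phi)\dv v
-\big(\tfrac{\rho}{\rho'}(\phi)-\tfrac{\rho}{\rho'}(\Phi)\big)\dv U
\]
we therefore obtain
\begin{equation}\label{zt}
\|\partial_t\zeta\|_{3/2}+\|\partial_tb(\phi)\|_{3/2}\le C(D+e).
\end{equation}
Subtracting the equations for $g_\phi[U]$ and $g_\Phi[U]$ gives
$\|\nabla g_\phi[U]-\nabla g_\Phi[U]\|_2\le C\|\zeta\|_6\|\nabla g_\Phi[U]\|_3$.
With $\dN(\psi):=\cN(z;\psi)-\cN(Z;\psi)$, it follows from \eqref{Zb} that
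\begin{equation}\label{dN}
|a_\phi(U,w)-a_\Phi(U,w)|\le Ce\|w\|_{H^1},\qquad
|\dN(\psi)|\le C(D+e)\|\psi\|_{W^{1,4}} .
\end{equation}

Next let $\dM(\chi):=\cM(\phi;\chi)-(M,\chi)$ and
$\ell(\zeta,q):=(\nabla\zeta,\nabla q)+((\Psi''(\Phi)-M\rho''(\Phi))\zeta,q)$.
We claim that, for $\xi\in H^2$,
\begin{equation}\label{Taylor}
\big|\dM(\xi b(\phi))-\ell(\zeta,\xi/\rho'(\Phi))\big|\le C\|\xi\|_{H^2}\,e^2 .
\end{equation}
The functions $k_1=b/\rho'$ and $k_2=\Psi'b/\rho'$ are smooth on $[-1,1]$, and
\[
K(\phi):=\cM(\phi;\xi b(\phi))=\int_\Omega k_1(\phi)\nabla\phi\cdot\nabla\xi
+\big(k_1'(\phi)|\nabla\phi|^2+k_2(\phi)\big)\xi\dd x .
\]
Since $b=1$ near the range of $\Phi$ and $\partial_n\Phi=0$, we have
$K(\Phi)=(M,\xi)$, and the first variation of $K$ at $\Phi$ in the direction
$\zeta$ is $\ell(\zeta,\xi/\rho'(\Phi))$. The Taylor remainder of the integrand
is at most
\[
C|\nabla\xi|\,|\zeta|\,(|\zeta|+|\nabla\zeta|)+C|\xi|(\zeta^2+|\nabla\zeta|^2),
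\]
and $|(M,\xi(1-b(\phi)))|\le C\|\xi\|_\infty e^2$. This proves \eqref{Taylor}.
In particular $|\dM(b(\phi))|\le Ce$.

Finally, subtracting the equation for $U$ from \eqref{MI} gives, for admissible
$\psi$ and $t\in\cT\cap[0,5]$,
\begin{equation}\label{dMI}
\int_0^t\dM(\dv\psi)\dd\tau\le\big[(v,\psi)\big]_0^t
+\int_0^t\dN(\psi)-(v,\partial_t\psi)\dd\tau .
\end{equation}

\emph{Step 2: the relative energy.} The natural test field $rU$ need not be
admissible. We use instead
\[
\psi=rU+\psi_1,\qquad\psi_1=\cB\cP_\phi\big((1-b(\phi))\partial_tr\big).
\]
Then $\dv\psi=-(\partial_tr+c)\,b(\phi)$, where $c=c[(1-b(\phi))\partial_tr]$
satisfies $|c|\le Ce^2$. Thus $\psi$ is admissible, and the singularity of
$\Psi'$ does not enter. With $\Theta=M+\frac12|U|^2$ and a large constant $L$,
define
\[
\cE=E(z)-E(Z)-(v,\psi)-(\Theta,\sigma)+L\|\zeta\|_2^2 .
\]
Expanding, we find
\begin{align*}
\cE={}&\int_\Omega\tfrac12\rho|v|^2+\tfrac12|\nabla\zeta|^2+L\zeta^2\dd x
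+(\sigma U-\psi_1,v)-(M,\sigma-\rho'(\Phi)\zeta)\\
&+\int_\Omega\Psi(\phi)-\Psi(\Phi)-\Psi'(\Phi)\zeta\dd x .
\end{align*}
The last integrand is $O(\zeta^2)$, because $\Psi$ is bounded and is smooth near
the range of $\Phi$. Also
$\|\psi_1\|_2\le C\|\partial_tr\|_3\|\zeta\|_2$. So the last three terms are
bounded by $Ce\|\zeta\|_2$. For large $L$ we obtain $C^{-1}e^2\le\cE\le Ce^2$.

Let $j=\rho u-rU=rv+\sigma U+\sigma v$, so that $\partial_t\sigma=-\dv j$. We
combine \eqref{EI}, the identity \eqref{balance} for $Z$, and \eqref{dMI}. This
gives $\cE(t)\le\cE(0)+\int_0^t(I_1+I_2+I_3)\dd\tau$ for $t\in\cT\cap[0,5]$,
where
\begin{align*}
I_1&=\dM(b(\phi)\partial_tr)+c\,\dM(b(\phi))-(\partial_tM,\sigma),\\
I_2&=\dN(\psi_1)-(v,\partial_t\psi_1)+2L(\zeta,\partial_t\zeta),\\
I_3&=-a_\phi(u,u)+a_\Phi(U,U)+\dN(rU)-(v,\partial_t(rU))
-(U\cdot\partial_tU,\sigma)-(\nabla\Theta,j).
\end{align*}

\emph{Step 3: the three terms.} Differentiating the definition of $M$ in time
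gives $\ell(\zeta,\partial_t\Phi)=(\partial_tM,\rho'(\Phi)\zeta)$. Moreover
$|\sigma-\rho'(\Phi)\zeta|\le C\zeta^2$. Hence \eqref{Taylor} and \eqref{kap}
yield $|I_1|\le C\kappa e^2$.

By \eqref{dtP},
\[
\partial_t\psi_1=\cB\cP_\phi\big((1-b(\phi))\partial_t^2r
-(\partial_tr+c)\partial_tb(\phi)\big).
\]
From \eqref{Bog}, \eqref{kap} and \eqref{zt} we get
$\|\psi_1\|_{W^{1,4}}\le C\sqrt\kappa\,e$ and
$\|\partial_t\psi_1\|_2\le C(\kappa e+\sqrt\kappa D)$. With \eqref{dN}, this
gives $|I_2|\le C(\kappa e^2+\sqrt\kappa\,eD)$.

In $I_3$ we use the equation for $U$ in the form
\[
-(\partial_tU,rv+\sigma U)-(\nabla M,j)
=(U\cdot\nabla U,j)+(\cA_\Phi U,j/r)+(\partial_tU,\sigma v).
\]
Let $w=j/\rho=v+\sigma U/\rho\in H^1_0$. Then $\|w-v\|_{H^1}\le Ce$ and
$j/r=w+\sigma w/r$. The terms of $I_3$ containing $a$ or $\cA$ add up to
\begin{align*}
-a_\phi(u,w)+(\cA_\Phi U,j/r)
&=-a_\phi(v,w)-\big(a_\phi(U,w)-a_\Phi(U,w)\big)+(\cA_\Phi U,\sigma w/r)\\
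&\le-\nu_*D^2+C\sqrt\kappa\,e(D+e).
\end{align*}
The remaining terms are
\[
(v\cdot\nabla v+U\cdot\nabla v+v\cdot\nabla U,rU)-(v,U\partial_tr)
+\big(U\cdot\nabla U-\tfrac12\nabla|U|^2,j\big)+(\partial_tU,\sigma v).
\]
Here
\[
(U\cdot\nabla v,rU)=(v,U\partial_tr)-(rv,U\cdot\nabla U),\qquad
(v\cdot\nabla U,rU)=(rv,\tfrac12\nabla|U|^2),
\]
and $U\cdot\nabla U-\frac12\nabla|U|^2$ is pointwise orthogonal to $U$. The sum
therefore equals
\[
(v\cdot\nabla v,rU)+\big(\partial_tU+U\cdot\nabla U-\tfrac12\nabla|U|^2,\sigma v\big),
\]
which is at most $C\sqrt\kappa\,eD$. Altogether
$I_1+I_2+I_3\le-\frac{\nu_*}2D^2+C\kappa e^2$, and Gronwall's lemma gives
\eqref{R}.
\end{proof}

\section{Regularity from smallness in the energy norm}\label{sec:eps}

For $0<h\le1$ let $P_h(v,\zeta)=(e^{h\Delta_D}v,e^{h\Delta_N}\zeta)$. By the
spectral theorem,
\begin{equation}\label{smooth}
\|P_hx\|_Y\le C\|P_hx\|_{X_1}\le Ch^{-1}\|x\|_{X_0}.
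\end{equation}
We first show that the high frequency part of $z-Z$ is of higher order than
$z-Z$ itself.

\begin{lemma}\label{gain}
In the situation of Proposition \ref{rel}, let $\|z(0)-W\|_{X_0}\le\eps$, where
$\eps>0$ is below a threshold depending only on $\phi_*$. Put $h=\eps^{1/2}$.
Then
\[
\int_0^1\|(I-P_h)(z-Z)\|_{X_0}^2\dd t\le C\eps^{2}h^{1/8}=C\eps^{2+1/16}.
\]
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. The estimates \eqref{Zb} and
\eqref{zt}--\eqref{dMI} do not involve $\kappa$ and hold for the unshifted
solution $Z$. By \eqref{R}, $e\le C\eps$ on $\cT\cap[0,5]$ and
$\int_0^5D^2\dd t\le C\eps^2$. The velocity component is controlled by
$\|v-e^{h\Delta_D}v\|_2^2\le hD^2$.

Let $Q=I-e^{h\Delta_N}$ and $\vartheta=Q\zeta$. By the spectral theorem and
interpolation,
\begin{equation}\label{th}
\|\vartheta\|_2\le Ch^{1/2}\eps,\quad\|\vartheta\|_4\le Ch^{1/8}\eps,\quad
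\|\vartheta\|_6\le C\eps,\quad(\nabla\zeta,\nabla\vartheta)\ge\|\nabla\vartheta\|_2^2 .
\end{equation}
By \eqref{smooth}, $\|e^{h\Delta_N}\zeta\|_\infty\le C\eps^{1/2}\le\delta$. Hence
$\vartheta=\phi-\widehat\Phi$, where $\widehat\Phi=\Phi+e^{h\Delta_N}\zeta$
satisfies $|\widehat\Phi|\le1-2\delta$. In particular $\vartheta$ satisfies the
sign condition. We apply \eqref{dMI}, with some $t\in\cT\cap[1,2]$, to
\[
\psi=\cB\cP_\phi(\rho'(\phi)\vartheta).
\]
Now put $c=c[\rho'(\phi)\vartheta]$, so that $|c|\le Ch^{1/2}\eps$.

The integrand on the left of \eqref{dMI} is
\[
(\nabla\zeta,\nabla\vartheta)+(\Psi'(\phi)-\Psi'(\Phi),\vartheta)
-\big(M(\rho'(\phi)-\rho'(\Phi)),\vartheta\big)-c\,\dM(b(\phi)).
\]
We have $(\Psi'(\phi)-\Psi'(\widehat\Phi))\vartheta\ge-\theta_0\vartheta^2$ and
$\|\Psi'(\widehat\Phi)-\Psi'(\Phi)\|_2\le C\eps$. With \eqref{Zb} and
\eqref{th}, this gives
\begin{equation}\label{lower}
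\dM(\dv\psi)\ge\|\nabla\vartheta\|_2^2-Ch^{1/2}\eps^2 .
\end{equation}

On the right, $\|\psi\|_{W^{1,4}}\le Ch^{1/8}\eps$. By \eqref{dN}, the boundary
terms and $\int_0^t\dN(\psi)\dd\tau$ are at most $Ch^{1/8}\eps^2$.

It remains to estimate $(v,\partial_t\psi)$. By \eqref{Bog} and duality, at each
time there is $q\in H^1$ with $\|q\|_{H^1}\le C\|v\|_2\le C\eps$ and
$(v,\cB\chi)=(q,\chi)$ for all $\chi\in L^{3/2}$ of zero mean. Adding a
constant, we arrange that $(q,b(\phi))=0$, with a bound of the same form. Then
$(q,\cP_\phi\chi)=(q,\chi)$ for all $\chi$, and \eqref{dtP} gives
\begin{equation}\label{inertia}
(v,\partial_t\psi)=\big(Q(\rho'(\phi)q),\partial_t\zeta\big)
+\big(q,\rho''(\phi)\vartheta\,\partial_t\phi\big)-c\,\big(q,\partial_tb(\phi)\big).
\end{equation}
The function $\rho'(\phi)q$ has norm $O(\eps)$ in $L^6$ and in
$W^{1,3/2}\hookrightarrow H^{1/2}$. Thus $Q(\rho'(\phi)q)$ is $O(\eps)$ in $L^6$
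and $O(h^{1/4}\eps)$ in $L^2$, and hence $O(h^{1/8}\eps)$ in $L^3$. By
\eqref{zt}, the first term in \eqref{inertia} is bounded by
$Ch^{1/8}\eps(D+e)$. The second is bounded by
\[
C\|q\|_6\big(\|\vartheta\|_2\|\partial_t\Phi\|_3
+\|\vartheta\|_6\|\partial_t\zeta\|_{3/2}\big)\le C\eps^2(h^{1/2}+D+e),
\]
and the third by $C\eps^2(D+e)$. Since $\int_0^t(D+e)\dd\tau\le C\eps$ and
$\eps=h^2$, the time integral of \eqref{inertia} is $O(h^{1/8}\eps^2)$. The
claim follows from \eqref{dMI}, \eqref{th} and \eqref{lower}.
\end{proof}

\begin{theorem}[$\eps$-regularity]\label{EPS}
For each equilibrium $\phi_*$ there is $\eps_0>0$ with the following property.
Let $z$ be a weak solution, $t_0\in\cT$, and
$\|z(t_0)-Z_*\|_{X_0}\le\eps\le\eps_0$. Then $z$ is classical on
$[t_0+2,t_0+5]$. For every $k$, the norm of $z-Z_*$ in
$C^k(\overline\Omega\times[t_0+2,t_0+5])$ tends to zero as $\eps\to0$, uniformly
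with respect to $z$ and $t_0$.
\end{theorem}

\begin{proof}
A shift by an element of $\cT$ preserves the class of weak solutions, so we take
$t_0=0$. Let $\eta_n=2^{-n}\eps$. We construct times $t_n\in\cT$, data
$W_n\in B$ and solutions $Z_n(t)=\cS(t-t_n)W_n$ such that
\begin{equation}\label{ind}
\|z(t_n)-W_n\|_{X_0}\le\eta_n,\qquad 0<t_{n+1}-t_n<\eta_n^{1/32},\qquad
\sup_{[t_{n+1},5]}\|Z_{n+1}-Z_n\|_Y\le C_0\eta_n^{1/2},
\end{equation}
where $C_0$ depends only on $\phi_*$. We start with $W_0=Z_*$.

Suppose that $Z_0,\dots,Z_n$ have been constructed. Summing the geometric
series, we find for small $\eps_0$ that
\begin{equation}\label{sum}
t_n+\eta_n^{1/32}\le1,\qquad\sup_{[t_n,5]}\|Z_n-Z_*\|_Y\le4C_0\eps^{1/2}.
\end{equation}
Apply Lemma \ref{gain} at the initial time $t_n$, with $h=\eta_n^{1/2}$.
Averaging over $(t_n,t_n+\eta_n^{1/32})$, we find $t_{n+1}\in\cT$ in this
interval such that
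\[
\|(I-P_h)(z-Z_n)(t_{n+1})\|_{X_0}^2\le C\eta_n^{2+1/32}\le\eta_{n+1}^2,
\]
again for small $\eps_0$. Set
\[
W_{n+1}=Z_n(t_{n+1})+P_h(z-Z_n)(t_{n+1}).
\]
Then $\|z(t_{n+1})-W_{n+1}\|_{X_0}\le\eta_{n+1}$. By \eqref{R} and
\eqref{smooth},
\[
\|W_{n+1}-Z_n(t_{n+1})\|_Y\le Ch^{-1}\eta_n=C\eta_n^{1/2}.
\]
In view of \eqref{sum}, both $W_{n+1}$ and $Z_n(t_{n+1})$ lie in $B$.
Proposition \ref{local}(b) gives the last inequality in \eqref{ind}. The
constant $C_0$ comes only from \eqref{R}, \eqref{smooth} and Proposition
\ref{local}(b), and none of the conditions on $\eps_0$ depends on $n$. This
completes the induction.

By \eqref{ind} and \eqref{sum}, $Z_n(1)$ converges in $Y$ to some $W\in B$ with
$\|W-Z_*\|_Y\le4C_0\eps^{1/2}$. Hence
$Z_n(t)=\cS(t-1)Z_n(1)\to\cS(t-1)W$ for $t\in[1,5]$. On the other hand,
\eqref{R} gives $\|z(t)-Z_n(t)\|_{X_0}\le C\eta_n$ for $t\in\cT\cap[1,5]$.
Therefore $z(t)=\cS(t-1)W$ at these times, and Proposition \ref{local}(a), (c)
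completes the proof.
\end{proof}

\section{Large time regularity and strict separation}\label{sec:large}

We now show that small dissipation brings a weak solution close to an
equilibrium in the energy norm.

\begin{lemma}\label{omega}
Let $z_n$ be weak solutions with the same mass and with bounded initial
energies, and let $\cT_n$ be their sets from Definition \ref{def}. Suppose that
$\int_{t_n}^{t_n+1}\|\nabla u_n\|_2^2\dd t\to0$ for some $t_n\ge0$. Then, along
a subsequence, there are times $s_n\in\cT_n\cap(t_n,t_n+1)$ and an equilibrium
$\phi_*$ such that $z_n(s_n)\to(0,\phi_*)$ in $X_0$.
\end{lemma}

\begin{proof}
By $\eqref{LT}_1$, $\|\partial_t\phi_n\|_{3/2}\le C\|\nabla u_n\|_2$. So
Proposition \ref{comp} applies to $z_n(t_n+\cdot)$ on $[0,1]$, and the limit is
a time independent state $(0,\phi_*)$. We have to show that $\phi_*$ is an
equilibrium.

Let $\vartheta\in H^1\cap L^\infty$ satisfy the sign condition for $\phi_*$.
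Inequality \eqref{MI} with $\psi=\cB\cP_{\phi_*}(\rho'(\phi_*)\vartheta)$ reads
\begin{equation}\label{VI}
(\nabla\phi_*,\nabla\vartheta)+(\Psi'(\phi_*)-\mu_*\rho'(\phi_*),\vartheta)\le0,
\qquad\mu_*=\frac{\cM(\phi_*;b(\phi_*))}{\int_\Omega b(\phi_*)\dd x}.
\end{equation}
By (A3) there is $k\in(0,1)$ such that $s(\Psi'(s)-\mu_*\rho'(s))>0$ for
$k\le|s|<1$. The choice $\vartheta=(\phi_*-k)_+-(-\phi_*-k)_+$ gives
$|\phi_*|\le k$. The sign condition is therefore void, and \eqref{VI} is the
weak form of \eqref{stat}. Elliptic regularity shows that $\phi_*$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} - (i) and (ii)]
Fix the mass and an upper bound $R$ for the initial energy. We claim that there
is $\eta>0$ such that, for all such weak solutions and all $t\ge0$,
\begin{equation}\label{crit}
\int_t^{t+1}\|\nabla u\|_2^2\dd\tau\le\eta\quad\Longrightarrow\quad
z\text{ is classical on }[t+3,t+5].
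\end{equation}
Otherwise there are counterexamples $z_n,t_n$ as in Lemma \ref{omega}. By
Theorem \ref{EPS}, $z_n$ is then classical on
$[s_n+2,s_n+5]\supset[t_n+3,t_n+5]$ for large $n$, a contradiction.

By \eqref{EI}, $\int_0^\infty\|\nabla u\|_2^2\dd t\le C(R)$. Hence the
hypothesis of \eqref{crit} fails for at most $C(R)/\eta$ integers $t$. This
proves (i).

Now let $t_n\to\infty$. We apply Lemma \ref{omega} and Theorem \ref{EPS} to the
intervals $(t_n-3,t_n-2)$. They show that a subsequence of $z(t_n+\cdot)$
converges in every $C^k(\overline\Omega\times[0,2])$ to $(0,\phi_*)$, where
$\phi_*$ is an equilibrium. Since $\max|\phi_*|<1$, we get
$\limsup_{t\to\infty}\|\phi(t)\|_\infty<1$, and (ii) follows.
\end{proof}

The last argument also shows that
\begin{equation}\label{Ck}
\sup_{t\ge T_R}\|z\|_{C^k(\overline\Omega\times[t,t+1])}<\infty
\qquad\text{for every }k .
\end{equation}
Moreover, the $\omega$-limit set $\omega(z)$ is compact in
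$C^\infty(\overline\Omega)$ and attracts $z(t)$. It consists of states
$(0,\phi_*)$, where $\phi_*$ is an equilibrium with the mass of $\phi_0$ and
$\Ef(\phi_*)=E_\infty:=\lim_{t\to\infty}E(z(t))$.

\section{Convergence to equilibrium and stability}\label{sec:conv}

We use the following abstract result \cite[Corollary 3.11]{Ch}, in the form
given in \cite[Theorem 1.2]{Ru}.

\begin{proposition}[{\L}ojasiewicz--Simon inequality]\label{LS}
Let $V$ be a Banach space densely embedded in a Hilbert space $H$. Let
$\mathcal F$ be a real analytic function near $0\in V$ with $\mathcal F'(0)=0$.
Assume that $\mathcal F'$ is analytic with values in $H$, and that
$\mathcal F''(0)\colon V\to H$ is Fredholm of index zero. Then there is
$\theta_1\in(0,\frac12]$ such that
$|\mathcal F(\sigma)-\mathcal F(0)|^{1-\theta_1}\le C\|\mathcal F'(\sigma)\|_H$
for all small $\sigma\in V$.
\end{proposition}

The dissipation does not control the gradient of $\Ef$, so we perturb the
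energy. For a classical solution, let $\overline\mu$ be the mean of $\mu$, let
$\chi$ be the solution of $-\Delta_N\chi=\mu-\overline\mu$ with zero mean, and
put $y=\|\nabla u\|_2+\|\nabla\chi\|_2$.

\begin{lemma}\label{Lyap}
Let $\phi_*$ be an equilibrium. There are $\theta\in(0,\frac12)$,
$k\in\mathbb N$ and a $C^k(\overline\Omega)$-neighborhood $\mathcal O$ of
$(0,\phi_*)$ such that the following holds for each small $\alpha>0$. If $z$ is
a classical solution with the mass of $\phi_*$, then
\[
\mathcal H=E(z)-\Ef(\phi_*)-\alpha(u,\cB\chi)
\]
satisfies, at all times at which $z\in\mathcal O$,
\begin{equation}\label{H}
\mathcal H'\le-c_\alpha y^2,\qquad|\mathcal H|^{1-\theta}\le Cy,\qquad
\|\partial_t\phi\|_2\le Cy,
\end{equation}
where $c_\alpha>0$.
\end{lemma}

\begin{proof}
In a small $C^k$-neighborhood with $k\ge2$, $\eqref{LT}_1$ gives
$\|\partial_t\phi\|_2\le C\|\nabla u\|_2$. If $q\in H^2_N$ has zero mean, then
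$q/\rho'(\phi)\in H^2_N$ and
\[
(\partial_t\chi,-\Delta q)=(\partial_t\mu,q)
=\Big(\partial_t\phi,\big(-\Delta+\Psi''(\phi)-\mu\rho''(\phi)\big)\frac q{\rho'(\phi)}\Big).
\]
Hence $\|\partial_t\chi\|_2\le C\|\nabla u\|_2$. By the momentum equation,
\eqref{aN} and \eqref{Bog},
\[
\frac{\mathrm d}{\mathrm dt}(u,\cB\chi)
=\|\nabla\chi\|_2^2-\cN(z;\cB\chi)+(u,\cB\partial_t\chi)
\ge\tfrac12\|\nabla\chi\|_2^2-C\|\nabla u\|_2^2 .
\]
Together with \eqref{balance}, this proves the first inequality in \eqref{H}.

For the second, we take the density as the variable, so that the mass
constraint is linear. Let $V$ and $H$ be the subspaces of $H^2_N$ and $L^2$
formed by the functions of zero mean, and put
$\mathcal F(\sigma)=\Ef(\rho^{-1}(\rho(\phi_*)+\sigma))$, where $\rho^{-1}$ is
the inverse function. Since $H^2$ is an algebra and $\max|\phi_*|<1$, both
$\mathcal F$ and $\mathcal F'(\sigma)=\mu-\overline\mu\in H$ are analytic near
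$0$. The operator $\mathcal F''(0)$ is a compact perturbation of the isomorphism
$\sigma\mapsto-\dv(\rho'(\phi_*)^{-2}\nabla\sigma)$. Proposition \ref{LS} and
interpolation between $H^1$ and $H^k$ give
\[
|\Ef(\phi)-\Ef(\phi_*)|^{1-\theta_1}\le C\|\Delta\chi\|_2
\le C\|\nabla\chi\|_2^{1-1/(k-1)}\qquad\text{in }\mathcal O .
\]
For $\theta=\theta_1/2$ and large $k$, it follows that
$|\Ef(\phi)-\Ef(\phi_*)|^{1-\theta}\le Cy$. The other terms in $\mathcal H$ are
$O(y^2)$, and $y$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} - (iii)]
Cover $\omega(z)$ by finitely many neighborhoods from Lemma \ref{Lyap}, and take
the smallest of the corresponding $\alpha$ and $\theta$. Then \eqref{H} holds
for all large $t$, with $\mathcal H=E(z)-E_\infty-\alpha(u,\cB\chi)$. The
function $\mathcal H$ is nonincreasing and tends to zero, so $\mathcal H\ge0$.
If it vanishes at some time, then $y=0$ afterwards and $z$ is stationary.
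Otherwise
\[
\mathcal H'\le-c\,\mathcal H^{2-2\theta},\qquad(\mathcal H^\theta)'\le-c\,y
\]
for some $c>0$. Consequently
$\int_t^\infty y\dd\tau\le C\mathcal H(t)^\theta\le Ct^{-\theta/(1-2\theta)}$.
Since $\|u\|_2+\|\partial_t\phi\|_2\le Cy$, the function $\phi(t)$ converges in
$L^2$ to a limit $\phi_\infty$. This limit is an equilibrium, and
\[
\|z-(0,\phi_\infty)\|_{L^1(\Omega\times(t,t+1))}\le Ct^{-\theta/(1-2\theta)} .
\]
As $\theta<\theta/(1-2\theta)$, interpolation with \eqref{Ck} gives the rate
$t^{-\theta}$ in every $C^k$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{STAB}]
Let $Z_*=(0,\phi_*)$. Shrink the neighborhood $\mathcal O$ of Lemma \ref{Lyap}
so that it is bounded in $C^3$ and $\phi_*$ minimizes $\Ef$ among its elements
of the same mass. We also require that its elements which satisfy the boundary
conditions lie in $B$. By Theorem \ref{EPS}, we may assume $\eps$ so small that
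$t_0\in\cT$ and $\|z(t_0)-Z_*\|_{X_0}\le\eps$ imply that $z$ is classical, with
values in $\mathcal O$, on $[t_0+2,t_0+5]$.

Let $T^*$ be the supremum of all $T$ such that $\|z-Z_*\|_{X_0}\le\eps$ on
$\cT\cap[0,T]$. By \eqref{R} with $W=Z_*$, we have $\|z-Z_*\|_{X_0}\le C\eta$ on
$\cT\cap[0,5]$. So $T^*\ge5$ for small $\eta$. Suppose that $T^*<\infty$. Then
$z$ is classical, with values in $\mathcal O$, on $J=[2,T^*+4]$. By minimality
and \eqref{EI},
\[
0\le\Ek(z(t))\le E(z(t))-\Ef(\phi_*)\le E(z(0))-\Ef(\phi_*)\qquad\text{for }t\in J .
\]
Thus $\sup_J(\|u\|_2+|\mathcal H|)\to0$ as $\eta\to0$, uniformly in $z$ and
$T^*$. By \eqref{H}, the derivative of
$|\mathcal H|^\theta\operatorname{sgn}\mathcal H$ is at most $-cy$ where
$\mathcal H\ne0$, and $y=0$ a.e.\ where $\mathcal H=0$. Therefore
\[
\sup_{t\in J}\|\phi(t)-\phi(2)\|_2\le C\int_Jy\dd t\le C\sup_J|\mathcal H|^\theta .
\]
Interpolation with the $C^3$ bound gives $\|z-Z_*\|_{X_0}\le\eps$ on $J$ for
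small $\eta$. This contradicts the definition of $T^*$. Hence $T^*=\infty$, and
$z$ is classical on $[2,\infty)$.

Under the additional assumption we have $z(0)\in B$. Proposition \ref{rel} then
gives $z=\cS(\cdot)z(0)$ on $\cT\cap[0,5]$. Since $z(t)\in B$ for all $t\ge2$,
repeated application of the same proposition shows that $z$ is determined by
its initial value.
\end{proof}

\end{document}
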